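\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}

\def\thetheorem{\arabic{theorem}}

\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\title{The projective Schur group need not be an algebraic relative Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct fields $F$, in every characteristic, such that no algebraic extension of $F$ splits exactly the Brauer
classes of projective Schur algebras. This answers a question studied by Aljadeff, Sonn and Wadsworth. We determine
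the ground fields which have a regular extension of this kind. We also show that the answer is positive for rational
function fields over finite fields and number fields. A positive answer was known for Henselian fields of equal
characteristic with local or global residue field.
\end{abstract}

\section{Introduction}

The basic structure theor.em on projective Schur algebras is the following analogue of the Brauer-Witt Theorem.

\medskip
\noindent{\bf Theorem} (Aljadeff and del R\'{\i}o \cite{AR}; Aljadeff and Sonn \cite{AS3} in positive characteristic).
The Brauer class of a projective Schur algebra always contains a radical abelian algebra.
\medskip

Here a central simple $F$-algebra is \emph{projective Schur} if it is a quotient of a twisted group algebra $F^tG$ with
$G$ finite. The classes of these algebras form a subgroup $PS(F)$ of $Br(F)$, introduced by Lorenz and Opolka
\cite{LO}. For a field extension $M/F$ let $Rad_F(M)$ be the group of elements of $M^\times$ having a power in
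$F^\times$. A \emph{radical abelian} algebra is a crossed product $(M/F,c)$ in which $M/F$ is abelian and generated by
$Rad_F(M)$, and the cocycle $c$ takes values in $Rad_F(M)$.

Let $\mu(F)$ be the group of roots of unity of $F$, and let $F_{cyc}$ be obtained from $F$ by adjoining all roots of
unity. We call the subextensions of $F_{cyc}/F$, and the characters of $\Gal(F_{cyc}/F)$, \emph{cyclotomic}. The group
$PS(F)$ contains the cyclic class $(\chi,a)$ for every cyclotomic character $\chi$ and every $a\in F^\times$. If $F$
has a primitive $n$-th root of unity, then $PS(F)$ also contains the symbols $(a,b)_n$, and hence the whole $n$-torsion
subgroup ${}_nBr(F)$, by the Merkurjev-Suslin Theorem \cite{MS}.

The theorem above describes $PS(F)$ by cocycles. One would also like to describe it by a splitting field. A subgroup of
$Br(F)$ is an \emph{algebraic relative Brauer group} if it equals $Br(L/F)=\ker(Br(F)\to Br(L))$ for some algebraic
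extension $L/F$.

\medskip
\noindent{\bf Question} (see \cite{ASW}). Is $PS(F)$ an algebraic relative Brauer group for every field $F$?
\medskip

For a number field the answer is positive, because then $PS(F)=Br(F)$ \cite{LO}. In general every projective Schur
algebra has an abelian splitting field \cite{AS1}, and the obvious candidate for $L$ is the compositum of $F_{cyc}$
with the maximal Kummer extension of $F$. Aljadeff and Sonn \cite{AS3} showed that this candidate may split too much.
This does not settle the question, since a different $L$ may work. Indeed, Aljadeff, Sonn and Wadsworth \cite{ASW}
obtained a positive answer for all Henselian fields of equal characteristic whose residue field is local or global.
They showed that the corresponding question for the Schur group has a negative answer, and noted that no
counterexample was known for the projective Schur group. The analogous question for ${}_nBr(F)$ is studied in
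\cite{AS4}.

Our main result is that the answer is negative. Let $C_p$ denote the cyclic group of prime order $p$. We say that $p$
is \emph{bad} for a field $k$ if one of the following holds.
\begin{itemize}
\item[(I)] The $p$-primary part of $\mu(k)$ is finite and non-trivial.
\item[(II)] The $p$-primary part of $\mu(k)$ is trivial, and $k$ has a cyclotomic extension with Galois group
$C_p\times C_p$.
\end{itemize}
For instance $2$ is bad for every number field, and the prime divisors of $q-1$ are bad for $\F_q$. So there are fields
with a bad prime in every characteristic.

\begin{theorem}\label{Main}
Let $k$ be a field with a bad prime. Then there are a regular extension $F/k$ and a class $\alpha\in PS(F)$ such that
every algebraic extension of $F$ which splits $\alpha$ also splits a class of $Br(F)$ outside $PS(F)$. In particular,
$PS(F)$ is not an algebraic relative Brauer group.
\end{theorem}

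The construction also shows that the theorem of \cite{ASW} does not extend to arbitrary residue fields.

\begin{corollary}\label{Laurent}
In Theorem~\ref{Main} one may take $F$ to be a field of formal Laurent series in one variable.
\end{corollary}

The hypothesis of Theorem~\ref{Main} cannot be weakened.

\begin{theorem}\label{Class}
The following conditions on a field $k$ are equivalent.
\begin{enumerate}
\item For every regular extension $F/k$, the group $PS(F)$ is an algebraic relative Brauer group.
\item For every regular extension $F/k$, there is an abelian extension $L/F$ with $PS(F)=Br(L/F)$.
\item No prime is bad for $k$.
\end{enumerate}
\end{theorem}

Among finite fields and number fields, only $\F_2$ satisfies these conditions. Nevertheless, rational function fields
over all of these fields behave well.

\begin{theorem}\label{Rat}
Let $k$ be a finite field or a number field, and let $K=k(x_1,\dots,x_n)$ be a rational function field. Then $PS(K)$ is
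an algebraic relative Brauer group.
\end{theorem}

The fields constructed for Theorem~\ref{Main} have infinite transcendence degree over $k$. We do not settle the
question for arbitrary finitely generated fields.

Besides the theorem of \cite{AR}, we use the device which completes its proof: radicals are introduced over an
extension of degree prime to $p$, and the conclusion is brought back to the ground field by corestriction. In
Section~2 we extract from the radical abelian form some necessary conditions for a class to lie in $PS(F)$. In
Section~3 we prove Theorem~\ref{Rat}. There the symbols are split by radicals of polynomials defined over an auxiliary
constant extension. This leaves an unramified place above every prime divisor, and corestriction controls the residues.
Section~4 contains the proofs of the other results. It uses a field over which every finite separable extension splits a
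suitably generic algebra, and these algebras violate the conditions of Section~2.

We write Brauer groups and character groups additively. Standard facts on cyclic algebras, symbols and residue maps can
be found in \cite{GS}.

\section{Radical abelian algebras}
\def\thetheorem{\thesection.\arabic{theorem}}

Part (a) of the next proposition is a form of the exponent reduction theorem of Aljadeff and Sonn \cite{AS3}, and the
commutator argument goes back to their work on radical abelian algebras (see also \cite{AS2}). We include the proof
because (b) and (c) depend on it.

\begin{proposition}\label{Struct}
Let $\alpha\in PS(F)$.
\begin{itemize}
\item[(a)] There is a finite cyclotomic extension $C/F$ such that $\alpha_C=\sum_i(a_i,b_i)_{n_i}$, where
$a_i,b_i\in C^\times$ and $F$ contains a primitive $n_i$-th root of unity for each $i$.
\item[(b)] If $F$ is finitely generated and $w=|\mu(F)|$, then in (a) one can arrange that $a_i^{w/n_i}$ and
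$b_i^{w/n_i}$ belong to $\mu(C)F^\times$.
\item[(c)] Suppose that the order of $\alpha$ is a power of a prime $p$, and that $\mu(F)$ has no element of order $p$.
Then there is a cyclotomic extension $N/F$ of $p$-power degree such that $\alpha$ lies in the image of
$H^2(\Gal(N/F),F^\times)\to Br(N/F)$.
\end{itemize}
\end{proposition}

\begin{proof}
By the theorem quoted in the introduction, $\alpha$ is represented by a radical abelian algebra
$A=(M/F,c)=\bigoplus_{\sigma\in G}Mu_\sigma$, where $G=\Gal(M/F)$. Put $R=Rad_F(M)$, $\mu=\mu(M)$, $C=F(\mu)$ and
$H=\Gal(M/C)$. Consider the groups
$$\Gamma=\bigcup_{\sigma\in G}Ru_\sigma,\qquad \Delta=\bigcup_{\sigma\in H}Ru_\sigma .$$
The first spans $A$. The second spans the centralizer $B$ of $C$ in $A$, which represents $\alpha_C$.

We have $\sigma(x)/x\in\mu$ for $x\in R$ and $\sigma\in G$. Hence $\Gamma/\mu$ is a central extension of the finite
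abelian group $G$ by the torsion-free group $R/\mu$. Its commutator pairing $G\times G\to R/\mu$ is bimultiplicative,
and therefore trivial. So $\Gamma/\mu$ is abelian.

Let $x,y\in\Delta$. Conjugation by an element of $\Gamma$ multiplies $x$ and $y$ by elements of $\mu$, which is central
in $\Delta$. Hence it fixes the commutator $[x,y]\in\mu$. Since $\Gamma$ spans $A$, we obtain
\begin{equation}\label{comm}
[\Delta,\Delta]\subseteq\mu(F).
\end{equation}

(a) Commutators give an alternating pairing on the abelian group $\bar\Delta=\Delta C^\times/C^\times$ with values in
$\mu(F)$. It is non-degenerate, because $B$ has centre $C$. Representatives of distinct elements of $\bar\Delta$ are
thus eigenvectors for distinct characters of $\Delta$, acting by conjugation. So they form a $C$-basis of $B$, and
$\bar\Delta$ is finite. Write $\bar\Delta$ as an orthogonal product of hyperbolic planes, generated by the classes of
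elements $x_i,y_i\in\Delta$ of order $n_i$ modulo $C^\times$. Then $[x_i,y_i]\in F$ is a primitive $n_i$-th root of
unity, and $B$ is the tensor product of the symbol algebras $(a_i,b_i)_{n_i}$ with $a_i=x_i^{n_i}$ and $b_i=y_i^{n_i}$.

(b) It is enough to show that $x^w\in\mu F^\times$ for all $x\in\Delta$. The group $\mu$ is now cyclic of finite order
$m$. Each $g\in\Gamma$ acts on it by raising to some power $\theta(g)$. As the fixed subgroup is $\mu(F)$, the greatest
common divisor of $m$ and the integers $\theta(g)-1$ is $w$. Each of these integers annihilates $H^1(\Gamma/\mu,\mu)$,
because $\Gamma/\mu$ is abelian. Hence so does $w$. Applying this to the cocycle $g\mapsto gxg^{-1}x^{-1}$, we find
$\zeta\in\mu$ with $gx^wg^{-1}x^{-w}=g\zeta g^{-1}\zeta^{-1}$ for all $g\in\Gamma$. So $\zeta^{-1}x^w$ is central in
$A$, as required.

(c) By (\ref{comm}), for each $x\in R$ the map $\tau\mapsto\tau(x)/x$ is a homomorphism $H\to\mu(F)$. These
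homomorphisms separate the elements of $H$, so $p$ does not divide $|H|$. Let $Q$ be the largest subgroup of $G$ of
order prime to $p$, and let $N=M^Q$. Then $H\subseteq Q$, so $N/F$ is cyclotomic of $p$-power degree.

The norm $N_{M/N}$ maps the $G$-module $R$ into its submodule $Rad_F(N)$. It induces multiplication by $|Q|$ on
$H^2(G,R)$, since $Q$ is central in $G$. Thus $|Q|\alpha$ is represented by a cocycle with values in $Rad_F(N)$. The
group $\mu(N)$ has no element of order $p$, since such an element would generate a non-trivial extension of $F$ of
degree dividing $p-1$. For $x\in Rad_F(N)$ all the quotients $\sigma(x)/x$ lie in $\mu(N)$, so $x$ has order prime to
$p$ modulo $F^\times$. Hence a multiple of $\alpha$ by an integer prime to $p$ comes from $H^2(G,F^\times)$. It follows
that $\alpha$ comes from the $p$-primary part of this group. That part is inflated from $H^2(G/Q,F^\times)$, because
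$p$ does not divide $|Q|$.
\end{proof}

Let $F_{cyc}^{(p)}$ be the maximal $p$-extension of $F$ in $F_{cyc}$. A class of $p$-power order which is split by
$F_{cyc}$ is already split by $F_{cyc}^{(p)}$.

\begin{corollary}\label{Procyc}
Suppose that $\mu(F)$ has no element of order $p$ and that $\Gal(F_{cyc}^{(p)}/F)$ is procyclic. Then the $p$-primary
part of $PS(F)$ is $Br(F_{cyc}^{(p)}/F)$.
\end{corollary}

\begin{proof}
One inclusion is Proposition~\ref{Struct}(c). Conversely, a class split by $F_{cyc}^{(p)}$ is split by a cyclic
cyclotomic extension, so it has the form $(\chi,a)$ with $\chi$ cyclotomic.
\end{proof}

\section{Rational function fields}

In this section $k$ is a finite field or a number field, $K=k(x_1,\dots,x_n)$ and $w=|\mu(k)|$. We abbreviate
$k[x_1,\dots,x_n]$ to $k[x]$, and by a prime of a polynomial ring we mean a prime ideal of height one.

For a field $\kappa$ let $X(\kappa)$ be the group of continuous $\Q/\Z$-valued characters of its absolute Galois group.
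If $\kappa\supseteq k$, let $X_0(\kappa)$ be the subgroup generated by the cyclotomic characters and the characters
annihilated by $w$. Since $\Gal(\kappa_{cyc}/\kappa)$ is a closed subgroup of the abelian group $\Gal(k_{cyc}/k)$,
every cyclotomic character of $\kappa$ is the restriction of one of $k$.

A prime $v$ of $k[x]$ has a residue field $\kappa(v)$ and a residue map $\partial_v$. This map is defined on the classes
of $Br(K)$ whose order is invertible in $k$, and takes values in $X(\kappa(v))$. By Faddeev's exact sequence
\cite[Chapter 6]{GS} and induction on $n$, such a class comes from $Br(k)$ if all its residues vanish.

\begin{lemma}\label{Res}
Let $\alpha\in Br(K)$ have order invertible in $k$. The following conditions are equivalent.
\begin{enumerate}
\item $\alpha\in PS(K)$.
\item $\partial_v\alpha\in X_0(\kappa(v))$ for every prime $v$ of $k[x]$.
\item $\alpha$ is a sum of an element of ${}_wBr(K)$ and of classes $(\chi,f)$ with $\chi$ cyclotomic.
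\end{enumerate}
\end{lemma}

\begin{proof}
(1 $\Rightarrow$ 2) Put $\kappa=\kappa(v)$ and extend $v$ to a valuation $\tilde v$ of $K_{cyc}$. This extension is
unramified and has residue field $\kappa_{cyc}$. Let $(a,b)_m$ be one of the symbols given by
Proposition~\ref{Struct}(b). Its residue at $\tilde v$ is a character of the extension
$\kappa_{cyc}(\bar u^{1/m})/\kappa_{cyc}$, where $u=a^{\tilde v(b)}b^{-\tilde v(a)}$. Up to a root of unity, $u^{w/m}$
is a $v$-adic unit $u_0\in K$. So this extension is $\kappa_{cyc}(\bar u_0^{1/w})$. Therefore $\partial_v\alpha$
vanishes over the compositum of $\kappa_{cyc}$ with a Kummer extension of $\kappa$ of exponent dividing $w$. This means
that $\partial_v\alpha\in X_0(\kappa)$.

(2 $\Rightarrow$ 3) For each of the finitely many $v$ with $\partial_v\alpha\ne0$, choose a generator $f_v$ of $v$.
Choose also a cyclotomic character $\chi_v$ of $k$, of order invertible in $k$, whose restriction to $\kappa(v)$ differs
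from $\partial_v\alpha$ by a character annihilated by $w$. Put $\alpha'=\alpha-\sum_v(\chi_v,f_v)$. All the residues of
$w\alpha'$ vanish, so $w\alpha'$ comes from $Br(k)$. If $k$ is finite then $w\alpha'=0$ and we are done.

If $k$ is a number field, let $\alpha_0\in Br(k)$ be the value of $\alpha'$ at a rational point where it is defined.
Then $w(\alpha'-\alpha_0)=0$. By class field theory $\alpha_0$ has a cyclic cyclotomic splitting field, so it is of the
form $(\chi,a)$ with $\chi$ cyclotomic.

(3 $\Rightarrow$ 1) This was noted in the introduction.
\end{proof}

Fix a prime number $\ell$ not dividing $w$. Let $k'$ be the cyclotomic $\Z_\ell$-extension of $k$, and let $K'=k'K$.

\begin{lemma}\label{Choice}
There are non-zero polynomials $c_1,c_2,\ldots\in k'[x]$ with the following properties.
\begin{itemize}
\item[(a)] The field $K_{cyc}(c_1^{1/w},c_2^{1/w},\dots)$ splits ${}_wBr(K)$.
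\item[(b)] Above every prime of $k[x]$ there is a prime of $k'[x]$ which divides none of the $c_j$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $n\ge1$. Enumerate the pairs $(f_j,g_j)$ of coprime non-zero elements of $k[x]$ with $f_j$
non-constant. By the Merkurjev-Suslin Theorem, unique factorization and the relation $(f,f)_w=(f,-1)_w$, the group
${}_wBr(K)$ is generated by the symbols $(f_j,g_j)_w$ together with ${}_wBr(k)$. The latter group is split by $k_{cyc}$.

We shall take $c_j=h_j^wf_j+g_j$ with $h_j\in k'\setminus k$. The Steinberg relation gives
$$(h_j^wf_j/c_j,\;g_j/c_j)_w=0 .$$
Hence $(f_j,g_j)_w$ vanishes over $K'(c_j^{1/w})$, and (a) holds for any choice of the $h_j$.

To obtain (b) we choose the $h_j$ inductively, together with finite sets $\emptyset=S_0\subseteq S_1\subseteq\cdots$ of
primes of $k'[x]$. We require that no member of $S_j$ divides $c_1\cdots c_j$. We also require that each prime of
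$k[x]$ which lies below a prime factor of $c_1\cdots c_j$ lies below a member of $S_j$.

Suppose that this has been done up to $j-1$. Since $f_j$ and $g_j$ are coprime, a given prime of $k'[x]$ divides
$h^wf_j+g_j$ for at most one value of $h^w$. As $k'\setminus k$ is infinite, we can choose $h_j$ so that no member of
$S_{j-1}$ divides $c_j$. We have $h_j^w\notin k$, since otherwise $[k(h_j):k]$ would divide $w$ and be a non-trivial
power of $\ell$. So some $\sigma\in\Gal(k'/k)$ moves $h_j^w$, and then $c_j$ and $\sigma(c_j)$ are coprime.

Let $v$ be a prime of $k[x]$ which lies below a prime factor $v''$ of $c_j$ but below no member of $S_{j-1}$. The prime
$\sigma(v'')$ lies above $v$ and divides $\sigma(c_j)$, so it does not divide $c_j$. It does not divide
$c_1\cdots c_{j-1}$ either, by the second requirement on $S_{j-1}$. We obtain $S_j$ by adding to $S_{j-1}$ one such
prime for each such $v$.

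Now let $v$ be any prime of $k[x]$. If it lies below a member of $\bigcup_jS_j$, then that member satisfies (b).
Otherwise every prime above $v$ does.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Rat}.} Let $L=K_{cyc}(c_1^{1/w},c_2^{1/w},\dots)$ be the field of
Lemma~\ref{Choice}. We show that $PS(K)$ and $Br(L/K)$ have the same $p$-primary part for every prime $p$. If $p$ is
the characteristic of $k$, this follows from Corollary~\ref{Procyc}, because the finite subextensions of $L/K_{cyc}$
have degree prime to $p$. So assume that $p$ is invertible in $k$. By Lemmas~\ref{Res} and \ref{Choice}(a), $L$ splits
the $p$-primary part of $PS(K)$.

Conversely, let $\alpha\in Br(L/K)$ have $p$-power order. Let $v$ be a prime of $k[x]$, and put $\kappa=\kappa(v)$ and
$\psi=\partial_v\alpha$. By Lemma~\ref{Res} it is enough to prove that $\psi\in X_0(\kappa)$. Choose a prime $v'$ above
$v$ as in Lemma~\ref{Choice}(b), and extend it to a valuation of $L$. All the $c_j$ are units at $v'$. So this
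valuation is unramified over $v$, and its residue field is
$$\kappa_{cyc}(\bar c_1^{\,1/w},\bar c_2^{\,1/w},\dots),\qquad \bar c_j\in k'\kappa .$$
Since $L$ splits $\alpha$, the character $\psi$ vanishes over this field. Hence it vanishes over
$\kappa_{cyc}(\bar c_1^{\,1/w},\dots,\bar c_r^{\,1/w})$ for some $r$.

If $p$ does not divide $w$, it follows that $\psi$ is cyclotomic. Suppose that $p$ divides $w$, and let
$\kappa_1=\kappa(\bar c_1,\dots,\bar c_r)$. The degree $d=[\kappa_1:\kappa]$ is a power of $\ell$, so it is prime to
$p$. Over $\kappa_1$ the radicals $\bar c_j^{\,1/w}$ with $j\le r$ generate a Kummer extension of exponent dividing $w$.
Thus $\psi_{\kappa_1}=\chi_{\kappa_1}+\eta$, where $\chi$ is a cyclotomic character of $\kappa$ and $w\eta=0$.
Corestriction gives
$$d\psi=d\chi+{\rm cor}_{\kappa_1/\kappa}(\eta)\in X_0(\kappa).$$
As $\psi$ has $p$-power order, $\psi\in X_0(\kappa)$. $\qed$

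\section{The general case}

If $E'/E$ is a regular extension, then $\mu(E')=\mu(E)$, and $N\mapsto NE'$ is a bijection from the cyclotomic
extensions of $E$ to those of $E'$ which preserves Galois groups. In particular $E$ and $E'$ have the same bad primes.

We need extensions which preserve the failure of the conditions in Proposition~\ref{Struct}. Call a regular extension
$E'/E$ \emph{conservative} if it has the following two properties.
\begin{itemize}
\item[(C1)] For every finite separable extension $E_1/E$, the map $Br(E_1)\to Br(E_1E')$ preserves indices. In
particular it is injective.
\item[(C2)] For every finite Galois extension $N/E$ with group $G$, the map
$$H^2(G,N^\times/E^\times)\to H^2(G,(NE')^\times/E'^\times)$$
is injective.
\end{itemize}
A tower of two conservative extensions is conservative, and so is the union of a chain of conservative extensions of
$E$. Property (C2) holds whenever the inclusions $N^\times\subseteq(NE')^\times$ have $G$-equivariant retractions,
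since such a retraction sends $E'^\times$ into $E^\times$. For example $E((t))/E$ is conservative: division algebras
remain division algebras over Laurent series fields, and the leading coefficient is an equivariant retraction.

Let $Dec(E)$ be the union of the images of the maps $H^2(\Gal(N/E),E^\times)\to Br(E)$, where $N$ runs over the finite
cyclotomic extensions of $E$. These images increase with $N$. If $E'/E$ is conservative and $\beta\in Br(E)$, then
\begin{equation}\label{dec}
\beta_{E'}\in Dec(E')\ \Longrightarrow\ \beta\in Dec(E).
\end{equation}
Indeed, suppose that $\beta_{E'}$ comes from $H^2(G,E'^\times)$, with $G=\Gal(N/E)$ and $N/E$ cyclotomic. By (C1), $N$
splits $\beta$. By (C2), the image of $\beta\in H^2(G,N^\times)$ in $H^2(G,N^\times/E^\times)$ is zero. So $\beta$ comes
from $H^2(G,E^\times)$.

The next construction is a variant of the generic crossed products of Rosset and Saltman \cite{Ros,Sal}. The lattice
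in it comes from a coflasque resolution in the sense of Colliot-Th\'el\`ene and Sansuc \cite{CTS}.

\begin{lemma}\label{Generic}
Let $L/E$ be a finite separable extension. There are a conservative extension $E'/E$ and a class $\gamma\in Br(LE'/E')$
such that:
\begin{itemize}
\item[(a)] for every finite Galois extension $E_1/E$, the order of $\gamma_{E_1E'}$ is $[LE_1:E_1]$;
\item[(b)] if $L/E$ is cyclotomic with group $C_p\times C_p$, then $\gamma\notin Dec(E')$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be the Galois closure of $L/E$. Put $G=\Gal(M/E)$ and $\Omega=G/\Gal(M/L)$. Define $G$-lattices $I$ and $Y$ by
the exact sequences
$$0\to I\to\Z[\Omega]\to\Z\to0,\qquad 0\to Y\to P\to I\to0 .$$
Here $\Z[\Omega]\to\Z$ is the augmentation, $P=\bigoplus_{H\le G}\Z[G/H]\otimes I^H$ with $G$ acting on the first
factors, and $gH\otimes z\in P$ is sent to $gz$. So $P$ is a permutation lattice, and $P^H\to I^H$ is onto for every
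subgroup $H$. Let $y\in H^2(G,Y)$ be the image of $1\in H^0(G,\Z)$ under the two connecting maps.

Let $H$ be any finite group with a homomorphism to $G$, and let $d_H$ be the greatest common divisor of the lengths of
its orbits on $\Omega$. Permutation lattices have trivial $H^1$. Hence the two sequences give
\begin{equation}\label{lat}
H^1(H,Y)=0,\qquad \Z/d_H\Z\simeq H^1(H,I)\hookrightarrow H^2(H,Y).
\end{equation}
In particular the image of $y$ in $H^2(H,Y)$ has order $d_H$.

The group $G$ acts on the group algebra $M[Y]$ through its actions on $M$ and $Y$, and hence on the field of fractions
$M(Y)$. Let $E'=M(Y)^G$. This is the function field of the $E$-torus with character lattice $Y$, so it is regular over
$E$. Let $\gamma$ be the image of $y$ in $H^2(G,M(Y)^\times)\subseteq Br(E')$.

Let $N/E$ be a finite Galois extension containing $M$, with group $\tilde G$. Then $NE'=N(Y)$. The ring $N[Y]$ is a
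unique factorization domain whose group of units is the $\tilde G$-module $N^\times\oplus Y$. The quotient of
$N(Y)^\times$ by this group is the group of divisors $D$, which is a direct sum of modules $\Z[\tilde G/H]$. By
Shapiro's Lemma, Hilbert's Theorem 90 and (\ref{lat}),
$${\rm Ext}^1_{\Z\tilde G}(\Z[\tilde G/H],N^\times\oplus Y)=H^1(H,N^\times\oplus Y)=0 .$$
Therefore
\begin{equation}\label{split}
(NE')^\times\simeq N^\times\oplus Y\oplus D\qquad\mbox{as $\tilde G$-modules.}
\end{equation}

We check that $E'/E$ is conservative. By (\ref{split}) there is an equivariant retraction $(NE')^\times\to N^\times$.
Taking fixed points gives such a retraction for every Galois subextension of $N/E$. This proves (C2). The identity of
the torus is a smooth rational point, so $E'$ embeds over $E$ in an iterated Laurent series field
$E((t_1))\cdots((t_r))$. Then $E_1E'$ embeds in $E_1((t_1))\cdots((t_r))$ for every finite separable $E_1/E$, and (C1)
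follows.

Now let $E\subseteq E_1\subseteq N$ and $H=\Gal(N/E_1)$. By (\ref{lat}) and (\ref{split}), $\gamma_{E_1E'}$ has order
$d_H$. For $E_1=L$ we have $d_H=1$, so $LE'$ splits $\gamma$. If $E_1/E$ is Galois, then all the orbits of $H$ on
$\Omega$ have length $[LE_1:E_1]$. This proves (a).

In the situation of (b) we have $M=L$, and $y$ has order $p^2$. Suppose that $\gamma\in Dec(E')$. Then $\gamma$ comes
from $H^2(\tilde G,E'^\times)$, where $\tilde G=\Gal(N/E)$ for some finite cyclotomic $N\supseteq L$. The projection
onto $Y$ in (\ref{split}) sends $E'^\times$ into $Y^G$, and sends $\gamma$ to the inflation of $y$. So the image of $y$
in $H^2(\tilde G,Y/Y^G)$ is zero. The module $Y/Y^G$ is torsion-free and $\Gal(N/L)$ acts trivially on it. Hence
$H^1(\Gal(N/L),Y/Y^G)=0$, and the inflation $H^2(G,Y/Y^G)\to H^2(\tilde G,Y/Y^G)$ is injective. Thus $y$ comes from
$$H^2(G,Y^G)=\Hom(G,Y^G\otimes\Q/\Z).$$
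This group is annihilated by $p$, a contradiction.
\end{proof}

We now iterate, in the manner of Merkurjev's towers of function fields \cite{Mer}.

\begin{proposition}\label{Tower}
Every field $F_0$ has a conservative extension $F$ with the following property. For every finite separable extension
$L/F$ there is a class $\gamma_L\in Br(L/F)$ such that:
\begin{itemize}
\item[(a)] for every finite cyclotomic extension $N/F$, the order of $(\gamma_L)_N$ is $[LN:N]$;
\item[(b)] if $L/F$ is cyclotomic with group $C_p\times C_p$, then $\gamma_L\notin Dec(F)$.
\end{itemize}
\end{proposition}

\begin{proof}
Given a field $E$, well-order its finite extensions $L_i$ inside a separable closure. Put $E_0=E$, obtain $E_{i+1}$ by
applying Lemma~\ref{Generic} to $L_iE_i/E_i$, and take unions at limit ordinals. Let $E^+$ be the union of all the
fields so obtained. Define $F_{j+1}=F_j^+$ and $F=\bigcup_{j\ge0}F_j$. Then $F$ is conservative over every field which
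occurs as a stage of this construction.

Let $L/F$ be finite and separable. The minimal polynomial of a primitive element has its coefficients in some $F_j$.
So there are a stage $E$ and a finite separable extension $L'/E$, with $L=L'F$, such that the next stage $E'$ was
obtained by applying Lemma~\ref{Generic} to $L'/E$. Let $\gamma_L$ be the image in $Br(F)$ of the resulting class
$\gamma$.

Every finite cyclotomic extension of $F$ has the form $N=N'F$ with $N'/E$ finite cyclotomic, and $[LN:N]=[L'N':N']$ by
regularity. So (a) follows from Lemma~\ref{Generic}(a) and property (C1) of $F/E'$. If $L/F$ is cyclotomic with group
$C_p\times C_p$, then so is $L'/E$, again by regularity. So (b) follows from Lemma~\ref{Generic}(b) and (\ref{dec}).
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Main}.} Let $p$ be bad for $k$, and let $p^s$ be the order of the $p$-primary part of
$\mu(k)$. So $s\ge1$ in case (I) and $s=0$ in case (II). In case (II) the characteristic is zero, because finite
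cyclotomic extensions are cyclic in positive characteristic. Thus $p$ is invertible in $k$ in both cases.

Let $F/k$ be a regular extension, and let $\beta\in Br(F)$ have $p$-power order. In case (I), call $\beta$
\emph{obstructed} if $p^s\beta$ is not split by $F_{cyc}$. In case (II), call $\beta$ obstructed if
$\beta\notin Dec(F)$. By parts (a) and (c) of Proposition~\ref{Struct} respectively, an obstructed class does not belong
to $PS(F)$. By (C1) and (\ref{dec}), it remains obstructed over every conservative extension of $F$.

We construct $F$ and a class $\alpha\in PS(F)$ of $p$-power order such that every algebraic splitting field $L$ of
$\alpha$ splits an obstructed class. Such a field contains a finite separable splitting field of $\alpha$, because $p$
is invertible in $k$. So it is enough to consider finite separable extensions $L/F$. We write $\beta_L$ for the
$p$-primary component of the class $\gamma_L$ of Proposition~\ref{Tower}.

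\medskip
\emph{Case} (I). Apply Proposition~\ref{Tower} to the rational function field $F_0=k(x_1,y_1,x_2,y_2)$, and let
$$\alpha=(x_1,y_1)_{p^s}+(x_2,y_2)_p\in PS(F).$$
For every finite extension $k_1/k$, the tensor product of these two symbol algebras over $k_1F_0$ is the ring of
fractions of an iterated skew polynomial ring, so it is a division algebra. By (C1), $\alpha_N$ has index $p^{s+1}$ for
every finite cyclotomic extension $N/F$. If $L$ splits $\alpha$, then $p^{s+1}$ divides $[LN:N]$ for all these $N$. By
Proposition~\ref{Tower}(a), none of them splits $p^s\beta_L$. So $\beta_L$ is an obstructed class split by $L$.

\medskip
\emph{Case} (II). Let $\chi_1,\chi_2$ be independent cyclotomic characters of $k$ of order $p$, and let $k_1/k$ be the
extension with group $C_p\times C_p$ which they define. Apply Proposition~\ref{Tower} to $F_0=k(x_1,x_2)$, and let
$$\alpha=(\chi_1,x_1)+(\chi_2,x_2)\in PS(F).$$
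Suppose that $L$ splits $\alpha$, and put $L_0=L\cap F_{cyc}$.

Assume first that $p$ divides $[L:L_0]$. Then $p$ divides $[LN:N]=[L:L\cap N]$ for every finite cyclotomic extension
$N/F$. By Proposition~\ref{Tower}(a), $\beta_L$ has no cyclotomic splitting field. So it is obstructed.

Assume now that $p$ does not divide $[L:L_0]$. Then $L_0$ splits $\alpha$. Write $L_0=k_0F$ with $k_0/k$ finite
cyclotomic. By (C1), the class $(\chi_1,x_1)+(\chi_2,x_2)$ vanishes over $k_0(x_1,x_2)$. Taking residues at $x_1$ and
$x_2$, we see that $\chi_1$ and $\chi_2$ vanish over $k_0$. Hence $L$ contains $L_1=k_1F$, and so it splits
$\gamma_{L_1}$. This class has order $p^2$, and it is obstructed by Proposition~\ref{Tower}(b). $\qed$\bigskip

\noindent{\bf Proof of Corollary~\ref{Laurent}.} Let $F$ and $\alpha$ be as in the preceding proof, and put $K=F((t))$.
Then $K/k$ is regular and $\alpha_K\in PS(K)$. Let $L/K$ be a finite extension which splits $\alpha_K$. An $L$-point of
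the Severi-Brauer variety of $\alpha$ specializes to a point over the residue field $\bar L$. So $\bar L$ splits
$\alpha$, and so does the maximal separable subextension $L_1$ of $\bar L/F$. By the preceding proof, $L_1$ splits an
obstructed class $\beta\in Br(F)$. By Hensel's Lemma $L_1$ embeds in $L$ over $F$, so $L$ splits $\beta_K$. Since $K/F$
is conservative, $\beta_K$ is obstructed, and hence $\beta_K\notin PS(K)$. $\qed$\bigskip

\noindent{\bf Proof of Theorem~\ref{Class}.} The implication (2 $\Rightarrow$ 1) is clear, and (1 $\Rightarrow$ 3)
follows from Theorem~\ref{Main}.

To prove (3 $\Rightarrow$ 2), let $F/k$ be regular, so that no prime is bad for $F$. For each prime $p$ we define an
abelian $p$-extension $L_p/F$ such that $Br(L_p/F)$ is the $p$-primary part of $PS(F)$.

Suppose that $\mu(F)$ has an element of order $p$. Since (I) fails, it has elements of every $p$-power order. By the
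Merkurjev-Suslin Theorem the $p$-primary part of $Br(F)$ is generated by symbols. So it is contained in $PS(F)$, and it
is split by the maximal abelian $p$-extension of $F$, which we take as $L_p$.

Suppose that $\mu(F)$ has no element of order $p$. Since (II) fails, the abelian pro-$p$ group $\Gal(F_{cyc}^{(p)}/F)$ is
procyclic. By Corollary~\ref{Procyc} we may take $L_p=F_{cyc}^{(p)}$.

Let $L$ be the compositum of the fields $L_p$. It is abelian over $F$, and the finite subextensions of $L/L_p$ have
degree prime to $p$. Hence the $p$-primary part of $Br(L/F)$ is $Br(L_p/F)$ for every $p$, and $Br(L/F)=PS(F)$. $\qed$

\end{document}
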